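\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{exmp}[lem]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\newcommand{\hW}{\widehat W}
\newcommand{\hV}{\widehat V}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Orthogonal and Symplectic Groups over $\F_2$ as One-Relator Quotients of Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reduction modulo 2 maps the Coxeter group of a tree onto a finite group generated by transvections. Suppose that the tree contains $E_6$ and that this group is $\Or^\pm_{2m}(2)$ or $\Sp_{2m}(2)$. We prove that one additional relation of the form $w^2=1$ turns the Coxeter group into $\Or^\pm_{2m}(2)$ or $\Sp_{2m}(2)\times\Z_2$. This settles a conjecture of Sinitsin and Sozutov for all such trees. We also show that one additional relation suffices to obtain $\Sp_{2m}(2)$ itself.
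\end{abstract}

\section{Introduction}

Let $T$ be a tree with $n$ vertices. Its \emph{Coxeter group} $W=W_T$ is generated by the vertices, subject to the following relations:
\begin{enumerate}
\item $s^2=1$ for every vertex $s$,
\item $(st)^3=1$ if $s$ and $t$ are adjacent, and $(st)^2=1$ otherwise.
\end{enumerate}
Let $V=V_T$ be the $\F_2$-vector space with the vertices as a basis. It carries a quadratic form $Q$ with polar form $(\cdot,\cdot)$, where $Q(s)=1$ for every vertex and $(s,t)=1$ precisely for adjacent vertices. The group $W$ acts on $V$, the vertex $s$ acting as the \emph{transvection}
\[
\tau_s:x\mapsto x+(x,s)s .
\]
This is the action on the root lattice modulo 2. Its kernel is the \emph{congruence subgroup} $W(2)$.

We call $T$ \emph{regular} if it contains the diagram $E_6$ and $Q$ vanishes on no nonzero vector of the radical of $V$. Then $W/W(2)$ is $\Or^\pm_n(2)$ for even $n$ and $\Sp_{n-1}(2)$ for odd $n$ (see \cite{BH}, \cite{Ja}). For example, every tree with a perfect matching is regular unless it is a path.

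{\sc Sozutov}, {\sc Kuznetsov} and {\sc Sinitsin} studied these trees as diagrams for the orthogonal and symplectic groups (\cite{SKS}, \cite{SoS}). The conjecture of {\sc Sinitsin} and {\sc Sozutov} (see \cite{Si}, \cite{SS}) is that one or two additional relations of the form $w^2=1$ lead from the Coxeter groups to these finite groups. Such relations preserve the sign character, so for odd $n$ the group to be presented is $\Sp_{n-1}(2)\times\Z_2$. The closest earlier results known to us concern particular trees:
\begin{enumerate}
\item[a)] For $T=E_{10}$ the group $W(2)$ is the normal closure of one involution. This statement goes back to {\sc Coble} \cite{Co}. It was proved by {\sc Looijenga} and by {\sc Cossec} and {\sc Dolgachev} (see \cite{CD}~\S2.10), and a conceptual proof is due to {\sc Allcock} \cite{Al}.
\item[b)] For the tree with three arms of lengths $1,3,4$ the group $W(2)$ is generated by the Kantor and Bertini involutions (\cite{Al}~Section~3).
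\item[c)] For four series of trees and $2m\le20$, presentations with one additional relation are obtained in \cite{Si} and \cite{SS}, using machine computation.
\item[d)] Presentations of classical 3-transposition groups based on specially chosen diagrams are given in \cite{VD} and \cite{HS}.
\end{enumerate}

We prove that for \emph{every} regular tree there is an element $w\in W$ with
\[
W/\ncl{w^2}\cong
\begin{cases}
\Or^\pm_n(2)&\text{if $n$ is even,}\\
\Sp_{n-1}(2)\times\Z_2&\text{if $n$ is odd}
\end{cases}
\]
(Theorem~\ref{thm:square}). Here $\ncl{\cdot}$ denotes the normal closure. So the conjecture holds, and one relation is always enough. Moreover $W(2)$ itself is always the normal closure of one element (Theorem~\ref{thm:one}). Without the hypothesis on the radical, the number of elements required is unbounded (Remark~\ref{rem:sharp}).

The proof builds the tree up from $E_6$. We use the presentation by conjugation of a root set, in the sense of \cite{Ho}, to show that each new branch requires at most one commutator relation. A vertex at the end of the branch then allows us to merge this relation with the one already present. Other devices for merging relations can be found in \cite{GKKL}. No machine computation is used.

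\section{The Orthogonal Group of a Subspace}

In this section we attach a group $\Or(X)$ to a possibly degenerate quadratic space $X$ and determine some of its orbits and generating sets. The generation result is a variant of the theorems of {\sc Janssen} \cite{Ja} and {\sc Brown} and {\sc Humphries} \cite{BH}. We prove it in the form needed later.

Fix a finite dimensional quadratic space $(\hV,Q)$ over $\F_2$ with nondegenerate polar form. Every quadratic space $V$ embeds in such a space, namely $V\oplus V^*$ with the form $Q(v)+f(v)$. A vector $v$ is \emph{singular} if $Q(v)=0$. For nonsingular $v$ the transvection $\tau_v$ is an isometry of $\hV$.

\begin{defn}
For a subspace $X$ of $\hV$ set $\rad X=X\cap X^\perp$, $\rk X=\dim X-\dim\rad X$ and
\[
\Delta(X)=\{v\in X\setminus\rad X:Q(v)=1\}.
\]
Let $\Or(X)$ be the group of isometries $g$ of $\hV$ that fix $X^\perp$ pointwise, or equivalently satisfy $(g-1)\hV\subseteq X$. We call $X$ \emph{regular} if $\rad X$ contains no nonzero singular vector.

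The \emph{graph} of a set of vectors has the nonorthogonal pairs as edges. An \emph{$E$-set} is a set of nonsingular vectors whose graph is connected and has an induced subgraph $E_6$. We call $X$ \emph{large} if it contains an $E$-set.
\end{defn}

The form $Q$ is linear on $\rad X$, so a regular space has a radical of dimension at most 1. We use the classification of regular spaces, Witt's theorem, and two further facts from \cite{Ta}~Ch.~7 and~11. First, the orthogonal group of a nondegenerate space of dimension at least 6 is generated by transvections. Second, the Dickson invariant is a homomorphism $\Or(\hV)\to\Z_2$ that is nontrivial on transvections.

For $n=6,7,8$, reduction modulo 2 is a bijection from the pairs $\pm\alpha$ of roots of $E_n$ onto $\Delta(V_{E_n})$, and it yields
\begin{equation}\label{eq:finite}
W_{E_6}\cong\Or^-_6(2),\quad W_{E_7}/\{\pm1\}\cong\Sp_6(2),\quad W_{E_8}/\{\pm1\}\cong\Or^+_8(2)
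\end{equation}
(\cite{Bo}~Ch.~VI~\S4, Exercises~1--3).

\begin{rem}\label{rem:basis}
A large space $X$ has a basis which is an $E$-set. Indeed, let $E\subseteq X$ be the span of six vectors with graph $E_6$, so that $X=E\oplus(X\cap E^\perp)$. For each $x$ in a basis of $X\cap E^\perp$, adjoin to these six vectors a nonsingular vector $x+e$ with $0\ne e\in E$.
\end{rem}

\begin{lem}\label{lem:witt}
Let $A,A'\subseteq\hV$ be subspaces meeting $X^\perp$ trivially. Every isometry $f:A\to A'$ with $f(a)-a\in X$ for all $a\in A$ extends to an element of $\Or(X)$. In particular $\Or(X)$ is transitive on $\Delta(X)$.
\end{lem}

\begin{proof}
The map $f\oplus\mathrm{id}:A\oplus X^\perp\to A'\oplus X^\perp$ is an isometry. Apply Witt's theorem.
\end{proof}

\begin{lem}\label{lem:orbits}
Let $X=Y\oplus\langle s\rangle$ with $s\in\Delta(X)$. Set $U=Y\cap s^\perp$, $P=\Delta(Y)\setminus U$ and $\Lambda=\Delta(X)\setminus Y$.
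\begin{enumerate}
\item The orbit of $s$ under $\Or(Y)$ is $\Lambda$, and its stabilizer is $\Or(U)$.
\item The group $\Or(U)$ is transitive on $P$.
\item If $Y$ is large, then every $v\in\Lambda\setminus\{s\}$ with $(v,s)=0$ has the form $s+t+t'$ with orthogonal $t,t'\in P$.
\end{enumerate}
\end{lem}

\begin{proof}
A vector of $X\setminus Y$ lies in $\rad X$ if and only if it lies in $Y^\perp$. So (i) follows from Lemma~\ref{lem:witt} and $U^\perp=Y^\perp+\langle s\rangle$. Item (ii) is (i) applied to $Y=U\oplus\langle t\rangle$ with $t\in P$.

For (iii) set $x=s+v$, $D=Y\cap s^\perp\cap v^\perp$ and
\[
C=\{t\in Y:(t,s)=(t,v)=1\}.
\]
Both linear forms are nonzero on $Y$, so $C$ is nonempty and is a coset of $D$. The vector $x$ is singular, lies in $D$, and is orthogonal to $C$ and $D$. It therefore suffices to find a nonsingular $t\in C$ such that neither $t$ nor $t'=t+x$ lies in $\rad Y$.

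Since $\rk D\ge2$, the form $Q$ is not constant on $C$. This settles the case $C\cap\rad Y=\varnothing$. Otherwise let $\rho\in C\cap\rad Y$. Then $Y=U\oplus\langle\rho\rangle$, so $\rk U\ge6$ and $\rk D\ge4$. Choose $d\in D\setminus\rad D$ with $Q(d)=Q(\rho)+1$ and set $t=\rho+d$. Neither $t$ nor $t+x$ is orthogonal to $D$.
\end{proof}

\begin{prop}\label{prop:gen}
If an $E$-set $B$ spans $X$, then the $\tau_b$ with $b\in B$ generate $\Or(X)$.
\end{prop}

\begin{proof}
We first show, by induction on $\dim\rad X$, that the $\tau_v$ with $v\in\Delta(X)$ generate $\Or(X)$ for every large $X$. For $\rad X=0$ this was quoted above.

{\it Case $\rad X=\langle\rho\rangle$ with $Q(\rho)=1$:} The $\tau_v$ induce all transvections of $X/\langle\rho\rangle$, and these generate its symplectic group. An element of $\Or(X)$ that is trivial on $X/\langle\rho\rangle$ is trivial on $X$, because it preserves $Q$. So it lies in $\Or(\langle\rho\rangle)=\{1,\tau_\rho\}$. Choose a three-dimensional subspace $\Sigma\subseteq X$ on which $Q$ vanishes. A polynomial of degree at most 2 sums to zero over $\F_2^3$, so $\sum_{x\in\Sigma}(y,\rho+x)(\rho+x)=0$ for all $y\in\hV$. This gives
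\begin{equation}\label{eq:ghost}
\tau_\rho=\prod_{0\ne x\in\Sigma}\tau_{\rho+x},
\end{equation}
and the seven vectors on the right belong to $\Delta(X)$.

{\it Case $\rad X$ contains a singular vector $\rho\ne0$:} Write $X=Y\oplus\langle\rho\rangle$. Then $Y$ is large. Choose $y\in Y^\perp$ with $(y,\rho)=1$. Its stabilizer in $\Or(X)$ is $\Or(Y)$. Its orbit lies in
\begin{equation}\label{eq:omega}
\Omega=\{y'\in y+X:Q(y')=Q(y)\},
\end{equation}
and $\Omega$ maps bijectively onto $(y+X)/\langle\rho\rangle$. For $v\in\Delta(Y)$ the element $\tau_v\tau_{v+\rho}$ acts on this quotient as translation by $v$. As $\Delta(Y)$ spans $Y$, these elements generate a group that is transitive on $\Omega$. The induction hypothesis for $Y$ completes this case.

Now let $G$ be generated by the $\tau_b$ with $b\in B$. Let $Y\subseteq X$ be a maximal large subspace that is spanned by elements of $B$ and satisfies $\Or(Y)\subseteq G$. Such subspaces exist by (\ref{eq:finite}). If $Y\ne X$, connectedness provides $s\in B\setminus Y$ with $s\notin Y^\perp$. By Lemma~\ref{lem:orbits}~(i), the group $G$ contains $\tau_v$ for all $v\in\Delta(Y\oplus\langle s\rangle)$. By the first part, this contradicts maximality.
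\end{proof}

\section{The Presentation by Conjugation}

For large $X$ the set $\Delta(X)$ is a root set for $\Or(X)$ in the sense of \cite{Ho}. In this section we compare $\Or(X)$ with the group given by the corresponding presentation by conjugation. The latter is a 3-transposition group of symplectic type; see \cite{Ha} for the general theory of such groups. We then prove the extension theorem on which our induction rests.

\begin{defn}
For a large space $X$ set
\[
\hW(X)=\big\langle (r_v)_{v\in\Delta(X)}\ \big|\ r_v^2=1,\ \ r_ur_vr_u=r_{\tau_u(v)}\ \text{ for }u,v\in\Delta(X)\big\rangle .
\]
Let $\pi:\hW(X)\to\Or(X)$ be the surjection $r_v\mapsto\tau_v$, and let $Z(X)$ be its kernel.
\end{defn}

We let $\hW(X)$ act on $\hV$ through $\pi$. Then $gr_vg^{-1}=r_{gv}$ for all $g\in\hW(X)$, so $Z(X)$ is central. An inclusion $Y\subseteq X$ of large spaces induces a homomorphism $\hW(Y)\to\hW(X)$.

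\begin{rem}
Equation (\ref{eq:ghost}) is an analogue modulo 2 of the expression of a ghost reflection as a product of seven reflections in \cite{Ho}~Section~4. By \cite{Ho}~Section~3, such a redundant orbit of roots prevents a presentation by conjugation. This is why $\Delta(X)$ omits the radical.
\end{rem}

\begin{prop}\label{prop:centre}
Let $X$ be large and write $X=X_1\oplus R$, where $R$ is the space of singular vectors in $\rad X$. Then $Z(X)$ is the image of $Z(X_1)$, and $Z(X_1)=1$ unless $X_1\cong V_{E_8}$. Moreover $\hW(V_{E_n})\cong W_{E_n}$ for $n=6,7,8$.
\end{prop}

\begin{proof}
The bijection between pairs of roots and $\Delta(V_{E_n})$ gives mutually inverse homomorphisms between $\hW(V_{E_n})$ and $W_{E_n}$. Comparing orders with (\ref{eq:finite}), we get $Z(V_{E_6})=Z(V_{E_7})=1$.

Suppose that $R=0$. Let $\hW^+$ be the subgroup of words of even length in $\hW(X)$. It contains $Z(X)$, by the Dickson invariant. The graph of $\Delta(X)$ is connected by Remark~\ref{rem:basis}, so $\hW^+$ is generated by the products $r_ur_v$ with $(u,v)=1$. By Lemma~\ref{lem:witt} each such pair is part of a set with graph $A_4$. Hence $r_ur_v$ lies in a homomorphic image of the alternating group of degree 5, and $\hW^+$ is perfect.

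So $\hW^+$ is a perfect central extension of $\Omega^\pm_{2m}(2)$ or $\Sp_{2m}(2)$ with kernel $Z(X)$. The Schur multipliers of these groups are trivial for $m\ge4$, with the exception of $\Omega^+_8(2)$ (\cite{KL}~Theorem~5.1.4). The large regular spaces not covered by this are $V_{E_6}$, $V_{E_7}$ and $V_{E_8}$.

It remains to show that $Z(X)$ is the image of $Z(Y)$ if $X=Y\oplus\langle\rho\rangle$ with $\rho\in R$. For $v\in\Delta(Y)$ set $e_v=r_vr_{v+\rho}$. These involutions generate a normal subgroup $M$, and $\hW(X)$ is the product of $M$ and the image of $\hW(Y)$.

If $(u,v)=0$, then $e_u$ and $e_v$ commute. If $(u,v)=1$, then $r_u$, $r_v$, $r_{u+\rho}$ satisfy the Coxeter relations of the transpositions $(12)$, $(23)$, $(34)$. The elements $e_u$, $e_v$, $e_{u+v}$ correspond to the three double transpositions, so $e_ue_v=e_ve_u=e_{u+v}$. Thus $M$ is elementary abelian. By Lemma~\ref{lem:witt} and Proposition~\ref{prop:gen} it is generated by the $e_b$, where $b$ runs through a basis of $Y$ that is an $E$-set. Therefore $|M|\le2^{\dim Y}$.

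The group $M$ is transitive on the set $\Omega$ in (\ref{eq:omega}), which has $2^{\dim Y}$ elements, so it acts regularly. Let $mh\in Z(X)$ with $m\in M$ and $h$ in the image of $\hW(Y)$. Since $h$ fixes $y$, so does $m$. Hence $m=1$, and $h$ comes from $Z(Y)$.
\end{proof}

\begin{thm}\label{thm:ext}
Let $X=Y\oplus\langle s\rangle$ with $Y$ large and $s\in\Delta(X)$. Let $\varphi:\hW(Y)\to G$ be a homomorphism, and let $\sigma\in G$ satisfy $\sigma^2=1$ and the following conditions:
\begin{enumerate}
\item $\sigma$ commutes with $\varphi(h)$ for every $h\in\hW(Y)$ that fixes $s$,
\item $(\sigma\varphi(r_t))^3=1$ for some $t\in\Delta(Y)$ with $(t,s)=1$.
\end{enumerate}
Then there is a homomorphism $\hW(X)\to G$ with $r_s\mapsto\sigma$ and $r_v\mapsto\varphi(r_v)$ for $v\in\Delta(Y)$.
\end{thm}

\begin{proof}
We use the notation of Lemma~\ref{lem:orbits}. The set $\Delta(X)$ is the disjoint union of $\Delta(Y)$, $\Lambda$ and
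\[
\Gamma=\{\rho\in\rad Y:Q(\rho)=(\rho,s)=1\}.
\]
For $v\in\Delta(Y)$, $h\in\hW(Y)$ and $\rho\in\Gamma$ define
\[
p_v=\varphi(r_v),\qquad p_{hs}=\varphi(h)\sigma\varphi(h)^{-1},\qquad p_\rho=\sigma p_{s+\rho}\sigma .
\]
By (i) and Lemma~\ref{lem:orbits}~(i), the second formula defines $p_v$ unambiguously for all $v\in\Lambda$. The third makes sense because $s+\rho\in\Lambda$. By construction
\begin{equation}\label{eq:equiv}
\varphi(h)p_v\varphi(h)^{-1}=p_{hv}
\end{equation}
for $v\notin\Gamma$. We claim that
\begin{equation}\label{eq:sigma}
\sigma p_v\sigma=p_{\tau_s(v)}\quad\text{for all }v\in\Delta(X).
\end{equation}
Note that (ii) holds for all $t\in P$, by (i) and Lemma~\ref{lem:orbits}~(ii).

{\it Case $(v,s)=1$:} The claims for $v$ and $v+s$ are equivalent, so we may assume $v\in Y$. For $v\in P$ we have $\sigma p_v\sigma=p_v\sigma p_v=p_{s+v}$. For $v\in\Gamma$ the claim is the definition of $p_v$.

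{\it Case $(v,s)=0$:} For $v\in\Delta(Y)$ the claim follows from (i), and for $v=s$ it is trivial. Otherwise $v=s+t+t'=\tau_t\tau_{t'}(s)$ as in Lemma~\ref{lem:orbits}~(iii). The elements $p_t$, $\sigma$, $p_{t'}$ satisfy the Coxeter relations of $(12)$, $(23)$, $(34)$. The element $p_v=p_tp_{t'}\sigma p_{t'}p_t$ corresponds to $(14)$, so it commutes with $\sigma$.

Next we extend (\ref{eq:equiv}) to $v=\rho\in\Gamma$. Since $\hW(Y)$ fixes $\rho$, we must show that $p_\rho$ commutes with $p_u$ for all $u\in\Delta(Y)$. Conjugation by $\sigma$ turns these two elements into $p_{s+\rho}$ and $p_{u'}$, where $u'=\tau_s(u)$ lies outside $\Gamma$ and is orthogonal to $s+\rho$. Choose $h\in\hW(Y)$ with $h(s+\rho)=s$. Conjugation by $\varphi(h)$ yields $\sigma$ and $p_{hu'}$, and these commute by (\ref{eq:sigma}).

So $p_up_vp_u=p_{\tau_u(v)}$ holds for all $v$ whenever $u\in\Delta(Y)\cup\{s\}$. Every $u\in\Delta(X)$ is obtained from one of these vectors by applying their transvections. Hence the relation holds for all $u$, and $r_v\mapsto p_v$ is the required homomorphism.
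\end{proof}

\section{Coxeter Groups of Trees}

In this section we show how the kernel of the map from a Coxeter group to $\hW$ changes when the tree grows, and how it can be kept normally generated by one square. We then describe the regular trees and derive the main results.

Fix a tree $T$ and an embedding $V_T\subseteq\hV$. For a subforest $F$ we write $W_F$ and $V_F$ for the subgroup and the subspace generated by its vertices. Let $J$ be a subtree containing $E_6$. By Lemma~\ref{lem:witt} and Proposition~\ref{prop:gen}, the assignment $s\mapsto r_s$ defines a surjection $W_J\to\hW(V_J)$. We denote its kernel by $K_J$, and the resulting map $W_J\to\Or(V_J)$ again by $\pi$. Normal closures describing $K_J$ are taken in $W_J$, and $[a,z]$ stands for $aza^{-1}z^{-1}$.

For a vertex $t$ of $J$, let $J[t]$ be the tree with two new vertices $a,b$ and new edges $ta$ and $ab$. We say that it arises by \emph{attaching a path} at $t$. Two leaves with a common neighbour are called \emph{twins}.

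\begin{lem}\label{lem:leaf}
Let $J+a$ arise from $J$ by joining a new vertex $a$ to $t$. Let $z\in W_J$, and suppose that the images of $W_{J-t}$ and $z$ in $\hW(V_J)$ generate the preimage of $\Or(V_{J-t})$. Then $K_{J+a}=\ncl{K_J,[a,z]}$.
\end{lem}

\begin{proof}
We have $V_J\cap a^\perp=V_{J-t}$, so this preimage is the stabilizer of $a$. In particular $z$ fixes $a$, which gives the inclusion $\supseteq$. For the converse apply Theorem~\ref{thm:ext} with $G=W_{J+a}/\ncl{K_J,[a,z]}$ and $\sigma=a$. It shows that the quotient map onto $G$ factors through $\hW(V_{J+a})$.
\end{proof}

\begin{lem}\label{lem:merge}
Let $a,b,y,z$ be elements of a group with $a^2=b^2=(ab)^3=1$, such that $y$ and $z$ commute with $b$. Then
\[
\ncl{[a,z]\,y}=\ncl{[a,z],\,y}.
\]
In particular $\ncl{(az)^2}=\ncl{[a,z],\,z^2}$.
\end{lem}

\begin{proof}
Set $a'=zaz^{-1}$, so that $(a'b)^3=1$. Modulo the left hand side, $aa'=y^{-1}$ commutes with $b$. This gives
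\[
bab=aba=a'ba'=ba'b,
\]
so $a=a'$ and $y=1$. The last statement is the case $y=z^2$.
\end{proof}

The next lemma will provide the element $z$ in Lemma~\ref{lem:leaf}.

\begin{lem}\label{lem:forest}
Let $F$ be a forest with at most one isolated vertex such that $U=V_F$ is large. Then there are vertices $u_1,u_2$ and nonsingular vectors $v_1,v_2\in U$ with
\[
(u_1,v_1)=(u_2,v_2)=1,\qquad(u_1,v_2)=(v_1,v_2)=0,
\]
such that $\Or(U)$ is generated by $\tau_{v_1}$, $\tau_{v_2}$ and the $\tau_f$ with $f\in F$.
\end{lem}

\begin{proof}
Since $\rk U\ge6$, the forest has three disjoint edges. Their six vertices induce one of the graphs $3A_2$, $A_4+A_2$, $A_6$, $E_6$, and they span a nondegenerate subspace. Five of them induce $2A_2+A_1$, $A_4+A_1$ or $A_5$. Each of these is an induced subgraph of $E_6$, and $U$ is large. So by Lemma~\ref{lem:witt} there is a nonsingular $v_1\in U$ which completes the five vertices to a set with graph $E_6$. Let $E$ be the span of this set.

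Let $F'$ be the set of vertices that are not isolated in $F$. Choose one vertex from each component of the graph of $F'\cup\{v_1\}$ that does not contain $v_1$. Let $x$ be the sum of these vertices and of the isolated vertex of $F$, if there is one. Then $x\in E^\perp$. Choose $e\in E\cap v_1^\perp$ with $e\ne0,v_1$ and $Q(e)=Q(x)+1$, and set $v_2=x+e$.

The vector $v_2$ is adjacent to every component of $F'\cup\{v_1\}$. If $F$ has an isolated vertex, then $v_1$ or $v_2$ lies outside $V_{F'}$. So $F'\cup\{v_1,v_2\}$ is an $E$-set spanning $U$, and Proposition~\ref{prop:gen} applies.

The linear forms $(\cdot,v_1)$ and $(\cdot,v_2)$ are distinct and nonzero on $E$. Let $u_1$ be a vertex on which they differ, and interchange $v_1$ and $v_2$ if $(u_1,v_1)=0$. Finally choose a vertex $u_2$ with $(u_2,v_2)=1$.
\end{proof}

\begin{defn}
A tree $J$ containing $E_6$ is called \emph{good} if it satisfies the following conditions:
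\begin{enumerate}
\item[(G1)] $V_J$ contains a nondegenerate subspace of dimension 8 and minus type.
\item[(G2)] There is $w\in W_J$ with $K_J=\ncl{w^2}$ and $\pi(w)=\tau_{x_1}\cdots\tau_{x_k}$. Here the $x_i\in V_J$ are nonsingular, mutually orthogonal and linearly independent modulo $\rad V_J$, and $4\le2k\le\rk V_J-2$.
\end{enumerate}
\end{defn}

\begin{rem}\label{rem:good}
Condition (G1) implies $Z(X)=1$ for every $X\supseteq V_J$, by Proposition~\ref{prop:centre}. It also implies that every hyperplane of $V_J$ is large. Indeed, in the 8-dimensional space of minus type, a hyperplane $v^\perp$ contains a copy of $V_{E_6}$ if $v$ is singular, and it is isometric to $V_{E_7}$ otherwise.
\end{rem}

\begin{prop}\label{prop:step}
Let $J$ be good.
\begin{enumerate}
\item Let $t$ be a leaf such that $J-t$ contains $E_6$, and join a new vertex $a$ to $t$. Then $J+a$ is good and $K_{J+a}=\ncl{K_J}$.
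\item If $J$ has no twins, then $J[t]$ is good for every vertex $t$. Moreover $K_{J[t]}=\ncl{K_J,[a,z]}$ for some $z\in W_J$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i) we have $Z(V_J)=1$ and $\pi(W_{J-t})=\Or(V_{J-t})$. So Lemma~\ref{lem:leaf} applies with $z=1$, and the same $w$ satisfies (G2) for $J+a$.

For (ii) set $U=V_{J-t}$. This space is large and $\rk U\ge2k$. The forest $J-t$ has at most one isolated vertex, so we can choose $u_1,u_2,v_1,v_2$ as in Lemma~\ref{lem:forest}. The Gram matrix of these four vectors has Pfaffian 1. Their orthogonal complement in $U$ therefore contains $k-2$ mutually orthogonal nondegenerate planes. Choose nonsingular vectors $v_3,\dots,v_k$, one from each plane.

By Lemma~\ref{lem:witt}, some element of $\Or(V_J)$ maps $x_i$ to $v_i$ for all $i$. Hence $w$ has a conjugate $z\in W_J$ with
\[
\pi(z)=\tau_{v_1}\cdots\tau_{v_k}\in\Or(U).
\]
Let $H$ be generated by $\pi(z)$ and $\pi(W_{J-t})$. As $\pi(z)$ maps $u_1$ to $u_1+v_1$, the group $H$ contains $\tau_{u_1+v_1}$ and thus $\tau_{v_1}$. As $\tau_{v_1}\pi(z)$ maps $u_2$ to $u_2+v_2$, it contains $\tau_{v_2}$ as well. So $H=\Or(U)$.

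Since $Z(V_J)=Z(V_{J+a})=1$, we can apply Lemma~\ref{lem:leaf} first to the vertex $a$ with this $z$, and then to the vertex $b$ with the trivial element. Together with Lemma~\ref{lem:merge} this gives
\[
K_{J[t]}=\ncl{K_J,[a,z]}=\ncl{z^2,[a,z]}=\ncl{(az)^2}.
\]
We have $\pi(az)=\tau_a\tau_{v_1}\cdots\tau_{v_k}$, and these $k+1$ vectors are mutually orthogonal. They are independent modulo the radical, because the $v_i$ are, and $a$ is the only one not orthogonal to $b$. As $\rk V_{J[t]}=\rk V_J+2$, the element $az$ satisfies (G2).
\end{proof}

We refer to the operation in (i) as \emph{prolonging} the leaf $t$. To start the induction, label $E_8$ as the path $1,2,\dots,7$ with a vertex $0$ joined to $3$. We identify $E_6$ with $\{0,\dots,5\}$ and $E_7$ with $\{0,\dots,6\}$. The radical of $V_{E_7}$ is spanned by the sum of the vertices $0$, $4$ and $6$.

\begin{lem}\label{lem:base}
The trees $E_6[t]$ with $t\in\{0,2,3,4\}$, $E_7[t]$ with $t\in\{1,5\}$, and $E_8[t]$ with $t\in\{6,7\}$ are good. For each of these trees $J[t]$ there is a reflection $z\in W_J$ with $K_{J[t]}=\ncl{[a,z]}$.
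\end{lem}

\begin{proof}
We have $E_6[2]\cong E_6[4]$, and $W_J=\hW(V_J)$ by Proposition~\ref{prop:centre}. Let $\alpha_i$ be the simple roots and $\theta$ the highest root of $J$. For $t\ge3$ such that $t+1\in J$ consider the root
\[
\gamma_t=\alpha_0+\alpha_2+2(\alpha_3+\dots+\alpha_t)+\alpha_{t+1}.
\]
It has inner product $-1$ with $\alpha_1$ and, if present, with $\alpha_{t+2}$. It is orthogonal to the other simple roots of $J-t$. Choose a root $\gamma$ according to the following table, whose last row gives the diagram formed by $J-t$ and $\gamma$.
\[
\begin{array}{c|ccc|cc|cc}
J&\multicolumn{3}{c|}{E_6}&\multicolumn{2}{c|}{E_7}&\multicolumn{2}{c}{E_8}\\ \hline
t&0&3&4&1&5&6&7\\
\gamma&\theta&\gamma_3&\gamma_4&\theta&\gamma_5&\gamma_6&\theta\\ \hline
&\multicolumn{3}{c|}{A_5+A_1}&\multicolumn{2}{c|}{D_6+A_1}&\multicolumn{2}{c}{E_7+A_1}
\end{array}
\]
Let $z$ be the reflection in $\gamma$, and let $\beta$ be the root forming the component $A_1$. The group generated by $W_{J-t}$ and $z$ has index $36$, $63$ or $120$ in $W_J$, so it is the stabilizer of $\{\pm\beta\}$.

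The coefficient of $\alpha_t$ in $\gamma$ is 2, so $\pi(z)\in\Or(V_{J-t})$. Modulo 2 we have $V_{J-t}=V_J\cap\beta^\perp$, and $\beta$ is the only vector in $\Delta(V_J)$ with this property. Hence the preimage of $\Or(V_{J-t})$ stabilizes $\{\pm\beta\}$. So Lemma~\ref{lem:leaf} applies and gives $K_{J+a}=\ncl{[a,z]}$.

If $J$ is $E_6$ or $E_7$, then $V_{J+a}$ has rank 6, so $Z(V_{J+a})=1$. If $J=E_8$, then $Z(V_{J+a})$ lies in the image of $W_J$, again by Proposition~\ref{prop:centre}. In all cases Lemma~\ref{lem:leaf} applies to $b$ with the trivial element. Thus $K_{J[t]}=\ncl{[a,z]}=\ncl{(az)^2}$, and $az$ satisfies (G2) with $k=2$.

For $J=E_6$, the orthogonal complement of $V_J$ in $V_{J[t]}$ is a nondegenerate plane containing the singular vector $a+\beta$. So $V_{J[t]}$ has minus type. In the other cases $V_{J[t]}$ is regular of dimension 9 or 10, and every such space satisfies (G1).
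\end{proof}

Let $S(l_1,\dots,l_p)$ be the tree with one branch vertex and arms of lengths $l_1,\dots,l_p$. In this notation $E_6=S(1,2,2)$, and Lemma~\ref{lem:base} covers $S(2,2,3)$, $S(1,2,2,2)$ and $S(1,2,6)$.

\begin{prop}\label{prop:trees}
Every regular tree $T$ other than $E_6$, $E_7$ and $E_8$ is good.
\end{prop}

\begin{proof}
For any tree $J$, the map $x\mapsto x+x_tb$ is an isomorphism $\rad V_J\to\rad V_{J[t]}$, where $x_t$ is the coefficient of $t$ in $x$. The sum of two twins lies in the radical. Consider a tree with at least three vertices in which no leaf has a neighbour of degree 2. It has twins at both ends of a longest path, and its radical has dimension at least 2. It follows that $T$ arises from a single edge or a single vertex by successively attaching paths.

{\it Case $n$ even:} All trees in such a sequence have zero radical, hence no twins. By Proposition~\ref{prop:step}~(ii) it suffices to make the sequence pass through a good tree. The first tree that is not a path is $S(2,q,r)$ with $q$ odd and $r$ even, and this tree arises from $E_6$ by attaching paths. So we may start the sequence with $E_6$.

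The next tree is good by Lemma~\ref{lem:base}, unless it is $E_8$. In that case it is followed by some $E_8[t]$. For $t=6,7$ this tree is good by the same lemma. For $t=0,2,3,4$ it arises from the good tree $E_6[t]$ by attaching a path at $5$. For $t=1,5$ it arises from the good tree $E_7[t]$ by prolonging the leaf $6$.

{\it Case $n$ odd:} Let $\rad V_T=\langle\rho\rangle$. Call an attachment \emph{inner} if it takes place at a vertex in the support of $\rho$. The support consists of the initial vertex and the end vertices $b$ of the inner attachments. So we can perform the inner attachments first. They produce a tree $T_0$, which is obtained from a tree on the support of $\rho$ by subdividing every edge once.

As $Q(\rho)=1$, the support has an odd number of elements, and this number is at least 3. Therefore $T_0$ and all later trees have no twins. There are three possibilities.
\begin{enumerate}
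\item[(a)] $T_0$ is not a path. Then the support has at least five elements, and $T_0$ arises from $B=S(2,2,2,2)$ or $B=S(2,2,4)$ by inner attachments. No twins occur on the way. The tree $B$ is good, since it arises from $S(1,2,2,2)$ or $S(2,2,3)$ by prolonging a leaf.
\item[(b)] $T_0$ is a path and the next tree is $B=S(2,q,r)\ne E_7$. Here $q\le r$ are odd and $q+r$ is divisible by 4, so $q\ge3$ or $r\ge7$. The tree $B$ is good, since it arises from $S(2,2,3)$ or $S(1,2,6)$ by prolonging leaves.
\item[(c)] $T_0$ is a path and the next tree is $E_7$. It is followed by $E_7[t]$ with $t\in\{1,2,3,5\}$. For $t=1,5$ this tree is good by Lemma~\ref{lem:base}. For $t=2,3$ it arises from the good tree $E_6[t]$ by prolonging the leaf $5$.
\end{enumerate}
In each case $T$ is good by Proposition~\ref{prop:step}~(ii).
\end{proof}

Let $W^+$ be the subgroup of elements of even length in $W=W_T$.

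\begin{thm}\label{thm:square}
Let $T$ be a regular tree with $n$ vertices. Then there is $w\in W$ with $W(2)\cap W^+=\ncl{w^2}$. The quotient $W/\ncl{w^2}$ is $\Or^\pm_n(2)$ if $n$ is even and $\Sp_{n-1}(2)\times\Z_2$ if $n$ is odd.
\end{thm}

\begin{proof}
For even $n$ the group $\Or(V)$ is $\Or^\pm_n(2)$ and acts faithfully on $V$. For odd $n$ the kernel of its action on $V$ is $\langle\tau_\rho\rangle$, and the Dickson invariant shows that $\Or(V)\cong\Sp_{n-1}(2)\times\langle\tau_\rho\rangle$. In both cases $W(2)\cap W^+$ is the kernel of the surjection $\pi:W\to\Or(V)$.

For $E_6$ and $E_7$ this kernel is trivial. For $E_8$ it is $\{\pm1\}$, and $-1$ is the square of the element of $W_{D_8}$ that rotates four coordinate planes through a right angle. Every other regular tree is good. Then $Z(V)=1$ and $\ker\pi=K_T=\ncl{w^2}$.
\end{proof}

\begin{exmp}
For $n\ge10$ the tree $E_n=S(1,2,n-4)$ arises from $E_8[7]$ by prolonging leaves. So $\ker\pi=\ncl{(az)^2}$, where $z$ is the reflection in the highest root of $E_8$. The central involution $\varepsilon$ of $W_{E_8}$ lies in $\ker\pi$. The element $\varepsilon z$ lies in $W_{E_7}$, so it commutes with $a$. Hence $\ker\pi=\ncl{\varepsilon}$. For $n=10$ this is the result a) of the introduction.
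\end{exmp}

\begin{rem}\label{rem:sharp}
Suppose that $T$ contains $E_6$ and that the space $R$ of singular vectors in $\rad V$ has dimension $d$. The group $\Or(\rad V)$ is elementary abelian and central in $\Or(V)$. It contains $\Or(R)$, which corresponds to the alternating forms on $R^*$. Since $\pi$ maps $W(2)$ onto $\Or(\rad V)$, at least $d(d-1)/2$ elements are needed to generate $W(2)$ as a normal subgroup. So a restriction on the radical is necessary in the following theorem.
\end{rem}

\begin{thm}\label{thm:one}
For every regular tree, $W(2)$ is the normal closure of one element. In particular, for odd $n$ the group $\Sp_{n-1}(2)$ is obtained from $W$ by one additional relation.
\end{thm}

\begin{proof}
For even $n$ this is Theorem~\ref{thm:square}, and for $E_7$ we have $W(2)=\{\pm1\}$. So assume that we are in one of the cases (a), (b), (c) in the proof of Proposition~\ref{prop:trees}. Then $W(2)$ is generated by $K_T$ and any element $y_0$ with $\pi(y_0)=\tau_\rho$. We will find such a $y_0$ and triples $(a_i,b_i,z_i)$ as in Lemma~\ref{lem:merge}, for $1\le i\le p$, with the following properties:
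\begin{enumerate}
\item $K_T=\ncl{[a_1,z_1],\dots,[a_p,z_p]}$,
\item $b_i$ commutes with $y_0$ and with $[a_j,z_j]$ for all $j<i$.
\end{enumerate}
Applying Lemma~\ref{lem:merge} $p$ times then gives
\[
W(2)=\ncl{[a_p,z_p]\cdots[a_1,z_1]\,y_0}.
\]

In case (c), let $a_i,b_i$ be the vertices of the successive attachments leading from $E_7$ to $T$. Lemma~\ref{lem:base} and Proposition~\ref{prop:step} provide the $z_i$. For $y_0$ we take the central involution of $W_{E_7}$.

In cases (a) and (b), Lemma~\ref{lem:base} and Proposition~\ref{prop:step}~(i) give a triple in $W_B$ with $K_B=\ncl{[a_1,z_1]}$. The remaining triples come from the attachments leading from $B$ to $T$. Let $A$ be obtained from $B$ by deleting the last two vertices of a longest arm. Then $A$ contains $E_6$. All vertices of $B$ are conjugate in $W_B$, so after conjugating the first triple we may assume that $b_1$ is the deleted leaf. Now $W_A$ commutes with every $b_i$. Let $b_1,\dots,b_l$ be those $b_i$ that lie in the support of $\rho$. Then $\rho\in V_A+\langle b_1,\dots,b_l\rangle$, and $l=1$ in case (b).

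For $i\le l$, take the path from $b_i$ to the branch vertex of $A$, together with two further neighbours $t_i,t_i'\in A$ of this branch vertex. This is a diagram of type $D$. Its highest root $\delta_i$ is orthogonal to all of its vertices except the neighbour of $b_i$, and
\[
\delta_i\equiv b_i+t_i+t_i'\pmod 2 .
\]
We claim that $\delta_i$ is orthogonal to every $b_j$. For $j>l$ this holds because $b_j$ is not adjacent to any earlier tree of the sequence. This settles case (b). In case (a) let $j\le l$. The vertex $b_j$ is not adjacent to any vertex of the support of $\rho$. The other vertices of the diagram have degree 2 in $T_0$, and their neighbours in $T_0$ lie in the diagram or in $A$. So $b_j$ is either a vertex of the diagram other than the neighbour of $b_i$, or it is not adjacent to the diagram. This proves the claim.

One of $t_i,t_i'$ has a second neighbour in $A$, and this neighbour is not orthogonal to $\delta_i$ modulo 2. Hence $A$ and the $\delta_i$ form an $E$-set whose span contains $\rho$. By Proposition~\ref{prop:gen}, the group generated by $W_A$ and the reflections in the $\delta_i$ contains an element $y_0$ with $\pi(y_0)=\tau_\rho$. This element commutes with every $b_i$.
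\end{proof}

\begin{thebibliography}{GKKL}

\bibitem[Al]{Al} D.~Allcock, \emph{Congruence subgroups and Enriques surface automorphism groups}, J. London Math. Soc. 98 (2018); arXiv:1601.00103.

\bibitem[Bo]{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

\bibitem[BH]{BH} R.~Brown and S.~P.~Humphries, \emph{Orbits under symplectic transvections II: the case $K=\F_2$}, Proc. London Math. Soc. 52 (1986), 532--556.

\bibitem[Co]{Co} A.~B.~Coble, \emph{The ten nodes of the rational sextic and of the Cayley symmetroid}, Amer. J. Math. 41 (1919), 243--265.

\bibitem[CD]{CD} F.~Cossec and I.~Dolgachev, \emph{Enriques Surfaces I}, Birkh\"auser, 1989.

\bibitem[GKKL]{GKKL} R.~M.~Guralnick, W.~M.~Kantor, M.~Kassabov and A.~Lubotzky, \emph{Presentations of finite simple groups: a computational approach}, J. Eur. Math. Soc. 13 (2011), 391--458.

\bibitem[Ha]{Ha} J.~I.~Hall, \emph{Graphs, geometry, 3-transpositions, and symplectic $\F_2$-transvection groups}, Proc. London Math. Soc. 58 (1989), 89--111.

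\bibitem[HS]{HS} J.~I.~Hall and L.~H.~Soicher, \emph{Presentations of some 3-transposition groups}, Comm. Algebra 23 (1995), 2517--2559.

\bibitem[Ho]{Ho} G.~Hofmann, \emph{Weyl groups with Coxeter presentation and presentation by conjugation}, J. Lie Theory 17 (2007).

\bibitem[Ja]{Ja} W.~A.~M.~Janssen, \emph{Skew-symmetric vanishing lattices and their monodromy groups}, Math. Ann. 266 (1983), 115--133.

\bibitem[KL]{KL} P.~Kleidman and M.~Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem[Si]{Si} V.~M.~Sinitsin, \emph{On genetic codes of certain groups with 3-transpositions}, Trudy Inst. Mat. Mekh. UrO RAN 25 (2019), no.~4, 184--188.

\bibitem[SS]{SS} V.~M.~Sinitsin and A.~I.~Sozutov, \emph{On the connection of some groups generated by 3-transpositions with Coxeter groups}, Trudy Inst. Mat. Mekh. UrO RAN 26 (2020), no.~4, 234--243.

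\bibitem[SKS]{SKS} A.~I.~Sozutov, A.~A.~Kuznetsov and V.~M.~Sinitsin, \emph{About systems of generators of some groups with 3-transpositions}, Sib. \`Elektron. Mat. Izv. 10 (2013), 285--301.

\bibitem[SoS]{SoS} A.~I.~Sozutov and V.~M.~Sinitsin, \emph{On Coxeter graphs of groups with symplectic 3-transpositions}, Trudy Inst. Mat. Mekh. UrO RAN 22 (2016), no.~3, 251--258.

\bibitem[Ta]{Ta} D.~E.~Taylor, \emph{The Geometry of the Classical Groups}, Heldermann, 1992.

\bibitem[VD]{VD} M.-M.~Virotte-Ducharme, \emph{Pr\'esentations de certains couples fisch\'eriens de type classique}, Bull. Soc. Math. France 121 (1993), 227--270.

\end{thebibliography}
\end{document}
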